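\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\su}{\mathsf u}
\newcommand{\NtD}{\mathcal N_{k_p,k_s}}

\title[A short proof of the viscous Minnaert asymptotics]{A short proof of the Minnaert asymptotics for bubbles in a viscous fluid with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

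\begin{abstract}
We revisit the theorem of Ammari, Fu, Jing and Li which expresses the low-frequency resonances of $N$ gas bubbles in a viscous fluid with surface tension through the eigenvalues of a capacitance matrix. We give a short, self-contained proof under the same hypotheses. One application of the implicit function theorem, with a matrix in place of the squared wavenumber $k^2$, reduces the problem exactly to the pencil $k^2I_N-\delta M$. Here $\delta$ is the density contrast and the matrix $M$ does not depend on $k$. The number of resonances, their multiplicities and their asymptotics then follow from linear algebra, with sharper remainders. The spherical bubble shows that the remainder for a simple eigenvalue is optimal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength much larger than its diameter \cite{Minnaert}. For bubbles as small as those used in medical ultrasound, viscosity and surface tension move this resonance by an amount that cannot be neglected \cite{Khismatullin}. The inviscid resonance was derived for general shapes in \cite{AFGLZ}, and its splitting in a system of several bubbles is described by a capacitance matrix; see the survey \cite{ADH}. A time-domain model with surface tension is studied in \cite{LiSini}.

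Ammari, Fu, Jing and Li \cite{AFJL} treated $N$ bubbles of arbitrary smooth shape with both effects present. They encode the resonances as the characteristic values of a boundary operator $F$, depending on the wavenumber $k$, the density contrast $\delta$, and the compressional and shear wavenumbers $k_p,k_s$ of the fluid. Their main result \cite[Theorem~3.12]{AFJL} states that, under a non-resonance condition, $F$ has $2N$ small characteristic values, which lie near $\pm\sqrt{\delta\mu}$ for the eigenvalues $\mu$ of an $N\times N$ matrix $\mathfrak C$. This matrix is allowed to be singular and to have Jordan blocks. Their proof computes the principal symbols of the hydrodynamic boundary operators and counts the characteristic values by the generalized Rouch\'e theorem. It then expands their power sums by trace formulas and recovers their locations from Newton's identities.

For the inviscid problem, other reductions to finite dimensions are available. They include the integral-equation analysis of \cite{FA22}, the variational method of \cite{FCA,FA24} and, at nonzero Neumann frequencies, the Lyapunov--Schmidt reduction of \cite{ALLSU}. The last work also factors the limiting operator through the interior Dirichlet-to-Neumann map, as we do. Such reductions produce a matrix that depends nonlinearly on the frequency, so its characteristic values must still be counted and located. Individual nondegenerate branches have been constructed by the implicit function theorem \cite{MP} and by convergent series \cite{AT}.

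The present proof treats all branches at once. We substitute an unknown $N\times N$ matrix for $k^2$. The resulting equation is nondegenerate whatever the Jordan structure of $\mathfrak C$, and its solution gives the factorization
\begin{equation}\label{eq:intro}
 F=E_1\begin{pmatrix}k^2I_N-\delta M(\delta,k_p)&0\\0&I\end{pmatrix}E_2,
 \qquad M(0,0)=\mathfrak C^\top,
\end{equation}
where $E_1,E_2$ are invertible and all factors are holomorphic. The characteristic values are therefore exactly the square roots of the eigenvalues of $\delta M$, and no counting argument is needed. The device is borrowed from the theory of nonlinear eigenvalue problems. It is the continuation of an invariant pair \cite{Kressner,BEK}, followed by division by an operator root \cite{Markus}, and it parallels the reduction process for a semisimple eigenvalue \cite[Chapter~II, \S2.3]{Kato}.

We also prove everything that is needed about the exterior fluid problem. The layer-potential ansatz and the uniqueness proof by duality follow \cite{AFJL}. However, we write the hydrodynamic potentials as derivatives of scalar ones and use a standard commutator argument, which removes all computations of principal symbols. No result of \cite{AFJL} is used. The classical facts that we quote are listed in Appendix~\ref{app}.

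The paper has three further sections. Section~\ref{sec:setup} states the model. Section~\ref{sec:analysis} solves the exterior problem, proves \eqref{eq:intro}, and deduces the asymptotics in Theorem~\ref{thm:main}. Section~\ref{sec:sphere} tests the remainder on a ball. Appendix~\ref{app} proves two short lemmas on boundary operators.

\section{Problem set-up}\label{sec:setup}

The model and the definitions in this section are those of \cite{AFJL}.

\subsection{The dimensionless model}
Let $D\subset\R^3$ be a bounded smooth open set with components $D_1,\dots,D_N$ and outward normal $\bn$, such that $\Omega:=\R^3\setminus\overline D$ is connected. The signs $+$ and $-$ mark traces from $\Omega$ and from $D$. We write $H^s=H^s(\partial D)$ and $L^2=H^0$. A subscript $\diamond$ denotes the subspace of functions with zero integral over every $\partial D_j$.

The parameters are the ratio of sound speeds $\tau>0$, the density contrast $\delta$, the surface tension coefficient $\gamma\in\C^*:=\C\setminus\{0\}$, and the wavenumbers $k_s\in\C^*$ and $k_p\in\C$, with $|k_p|<|k_s|/\sqrt2$. They are regarded as independent of the spectral parameter $k$. Put $\beta:=(k_s^2-2k_p^2)^{-1}$. For a pressure--velocity pair $\su=(q,\bv)$, define
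\begin{align*}
 \mathbf T(\su)&:=\nabla\bv+\nabla\bv^\top-q\mathbf I,
 &\mathscr L\su&:=\nabla\cdot\mathbf T(\su)+k_s^2\bv=(\Delta+k_s^2)\bv+\nabla(\nabla\cdot\bv-q),\\
 \mathbf t(\su)&:=\mathbf T(\su)\bn|_+,
 &\mathscr D\su&:=\nabla\cdot\bv+\beta k_p^2q.
\end{align*}
Let $\mathcal H:=-(\Delta_{\partial D}+|B|^2)$, where $B$ is the second fundamental form of $\partial D$. The gas pressure $p$ and the fluid pair $\su$ satisfy
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
 &(\Delta+k^2\tau^2)p=0&&\text{in }D,\\
 &\mathscr L\su=0,\quad\mathscr D\su=0,\quad\su\text{ is outgoing}&&\text{in }\Omega,\\
 &k^2\,\bn\cdot\bv|_+=\partial_\bn p|_-,\quad\mathbf t(\su)=g\bn&&\text{on }\partial D,
\end{aligned}\right.
\qquad g=\frac{k_s^2}{k^2}\bigl(\gamma\mathcal H\,\partial_\bn p|_--\delta p|_-\bigr).
\end{equation}

\subsection{Outgoing solutions and resonances}
Suppose that $\mathscr L\su=0$ and $\mathscr D\su=0$ in an open set. Taking the divergence of the first equation and using $1+2\beta k_p^2=\beta k_s^2$, we get $(\Delta+k_p^2)q=0$. It follows that
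\begin{equation}\label{eq:split}
 \su_p:=(q,\beta\nabla q)\qquad\text{and}\qquad\su_s:=\su-\su_p=(0,\bv_s)
\end{equation}
are again solutions, with $\Delta\su_p=-k_p^2\su_p$, $\Delta\su_s=-k_s^2\su_s$ and $\nabla\cdot\bv_s=0$. In particular, distributional solutions are smooth.

A solution of $(\Delta+z^2)u=0$ outside a ball $B_R=\{|x|<R\}$ is \emph{outgoing at $z$} if, for each $\ell$, its spherical harmonic coefficients of degree $\ell$ are multiples of $h^{(1)}_\ell(z|x|)$. For $z=0$, the spherical Hankel function is replaced by $|x|^{-\ell-1}$, which amounts to $u=\mathcal O(|x|^{-1})$. The pair $\su$ is \emph{outgoing} if $q$ is outgoing at $k_p$ and the components of $\bv_s$ are outgoing at $k_s$.

Given any $g\in\mathcal D'(\partial D)$, a solution of the \emph{exterior problem with traction $g\bn$} consists of an outgoing solution $\su=(q,\bv)$ of $\mathscr L\su=0$, $\mathscr D\su=0$ in $\Omega$ and a generalized trace $\mathbf f\in\mathcal D'(\partial D;\C^3)$ such that
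\begin{equation}\label{eq:weak}
 \int_\Omega\bigl(\bv\cdot\mathscr L\su'+q\,\mathscr D\su'\bigr)\,dx
 =\langle g\bn,\bw\rangle_{\partial D}-\langle\mathbf f,\mathbf t(\su')\rangle_{\partial D}.
\end{equation}
Here the pairings are bilinear, and $\su'=(\pi,\bw)$ runs through the pairs in $C_0^\infty(\R^3)$ for which $\mathscr L\su'$ and $\mathscr D\su'$ vanish in $\Omega$ near $\partial D$. When this problem is uniquely solvable, the \emph{normal hydrodynamic Neumann-to-Dirichlet operator} is $\NtD[g]:=\bn\cdot\mathbf f$.

A number $k\ne0$ is a \emph{resonance} if \eqref{eq:model} has a nontrivial solution with $p\in H^1(D)$, where the traction condition means \eqref{eq:weak} and $\bv|_+$ means $\mathbf f$.

\section{Analysis of the resonances}\label{sec:analysis}

Let $G^z(x):=-\mathrm e^{\ii z|x|}/(4\pi|x|)$, and let $S^z[\varphi]:=G^z*(\varphi\,dS)$ be the scalar single-layer potential. As usual, $S^z\varphi$ denotes its trace and $(-\frac12I+K^{z,*})\varphi$ its interior normal derivative.

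Put $J:=(I-\Delta_{\partial D})^{1/2}$. We call an operator $T$ \emph{regular of order $m$} if, as maps from $H^s$ to $H^{s-m}$,
\[
 T\text{ is bounded}\quad\text{and}\quad J^tTJ^{-t}-T\text{ is compact},\qquad\text{for all }s,t\in\R.
\]
A family of such operators is \emph{holomorphic} if it is so in each of these operator norms. The same terms apply to vector densities and to $X_s:=H^s(\partial D;\C^3)\times\C^N$, with $J$ acting componentwise and as the identity on $\C^N$. Differential operators are regular, and so are sums and products of regular operators, with the expected orders. By Lemma~\ref{lem:scale}, a regular operator that is invertible for one $s$ is invertible for all $s$ and has a regular inverse.

\subsection{The hydrodynamic Neumann-to-Dirichlet operator}
For smooth pairs $\su=(q,\bv)$ and $\su'=(\pi,\bw)$, the product rule gives Green's identity
\begin{equation}\label{eq:green}
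 \nabla\cdot\mathbf j=\bw\cdot\mathscr L\su+\pi\,\mathscr D\su-\bv\cdot\mathscr L\su'-q\,\mathscr D\su',
 \qquad\mathbf j:=\mathbf T(\su)\bw-\mathbf T(\su')\bv.
\end{equation}
We first prove the reciprocity relation stated in the proof of \cite[Lemma~3.4]{AFJL}.

\begin{lemma}\label{lem:flux}
If $\su$ and $\su'$ are outgoing solutions outside a ball, then the flux $\Phi(\su,\su')$ of $\mathbf j$ through any larger sphere is zero.
\end{lemma}

\begin{proof}
Let $W(a,b)$ be the flux of $b\nabla a-a\nabla b$, summed over components if $a,b$ are vectors. It vanishes when $a$ and $b$ are outgoing at the same wavenumber, because their coefficients of each degree are multiples of one radial function.

The flux of a divergence-free field is unchanged by small translations of the sphere, so the partial derivatives of such a field have zero flux. Hence $\Phi(\partial_i\su,\su')=-\Phi(\su,\partial_i\su')$ for any two solutions, and the same holds for $W$ on solutions of one Helmholtz equation. Consequently,
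\[
 \Phi(\Delta\su,\su')=\Phi(\su,\Delta\su'),\qquad W(\nabla q,\nabla\pi)=-W(\Delta q,\pi)=k_p^2W(q,\pi)=0.
\]
Split $\su$ and $\su'$ as in \eqref{eq:split}. Since $k_p^2\ne k_s^2$, the first identity gives $\Phi(\su_p,\su'_s)=\Phi(\su_s,\su'_p)=0$. For the other two terms we use the formula, valid for all pairs,
\[
 \mathbf j=\sum_{i=1}^3(w_i\nabla v_i-v_i\nabla w_i)+(\nabla\cdot\bv-q)\bw-(\nabla\cdot\bw-\pi)\bv+\nabla\times(\bv\times\bw).
\]
A curl has zero flux. Thus $\Phi(\su_s,\su'_s)=W(\bv_s,\bw_s)=0$ and
\[
 \Phi(\su_p,\su'_p)=\beta^2W(\nabla q,\nabla\pi)+\beta(1+\beta k_p^2)W(q,\pi)=0.\qedhere
\]
\end{proof}

Let $\vartheta:=k_p^2/k_s^2$. For a compactly supported vector distribution $\mathbf h$, put $\mathbf a=G^{k_s}*\mathbf h$, $\mathbf b=G^{k_p}*\mathbf h$, and
\begin{equation}\label{eq:potential}
 \mathcal P[\mathbf h]:=\bigl((2\vartheta-1)\nabla\cdot\mathbf b,\ \ \mathbf a+k_s^{-2}\nabla\nabla\cdot(\mathbf a-\mathbf b)\bigr).
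\end{equation}
The velocity $\bv$ of this pair satisfies $\nabla\cdot\bv=\vartheta\nabla\cdot\mathbf b$ and $(\Delta+k_s^2)\bv=\mathbf h+(\vartheta-1)\nabla\nabla\cdot\mathbf b$. Therefore $\mathscr L\mathcal P[\mathbf h]=\mathbf h$ and $\mathscr D\mathcal P[\mathbf h]=0$. Its shear part is $\bv_s=\mathbf a+k_s^{-2}\nabla\nabla\cdot\mathbf a$, so the pair is outgoing by fact (F1) of Appendix~\ref{app}.

Fix points $x_j\in D_j$. Every $\xi=(\bm\varphi,\bm c)\in X_s$ gives an outgoing solution in $\Omega$,
\[
 \su[\xi]:=\mathcal P[\bm\varphi\,dS]+\sum_{j=1}^Nc_j\bigl(G^{k_p},\beta\nabla G^{k_p}\bigr)(\cdot-x_j).
\]
For smooth $\bm\varphi$, it is smooth up to $\partial D$ by Lemma~\ref{lem:layer}. Let $\mathcal S\xi$ be the exterior trace of its velocity, and set
\[
 \mathcal B_{k_p,k_s}\xi:=\Bigl(\mathbf t(\su[\xi]),\ \Bigl(\int_{\partial D_j}\bm\varphi\cdot\bn\,dS\Bigr)_{j=1}^N\Bigr).
\]
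This is the operator $\mathcal B_{k_p,k_s}$ of \cite{AFJL}, where the traction of $\mathcal P[\bm\varphi\,dS]$ is written as $(\frac12\mathbf I+\mathbf K^{k_p,k_s,*})\bm\varphi$. In \eqref{eq:potential} we now have $\mathbf a=S^{k_s}[\bm\varphi]$, $\mathbf b=S^{k_p}[\bm\varphi]$ and
\[
 \mathbf a-\mathbf b=(S^{k_s}-S^0)[\bm\varphi]-(S^{k_p}-S^0)[\bm\varphi].
\]
Lemma~\ref{lem:layer} therefore shows that $\mathcal S$ and $\mathcal B_{k_p,k_s}$ extend to regular operators of orders $-1$ and $0$, holomorphic in $k_p$.

\begin{proposition}\label{prop:exterior}
Assume that $\mathcal B_{0,k_s}$ is invertible on $X_0$. There is $\varepsilon>0$ such that, for $|k_p|<\varepsilon$, the exterior problem has exactly one solution for every $g\in\mathcal D'(\partial D)$. The operator $\NtD$ is regular of order $-1$ and holomorphic in $k_p$.
\end{proposition}

\begin{proof}
For small $|k_p|$, the operator $\mathcal B=\mathcal B_{k_p,k_s}$ is invertible on $X_0$, hence on every $X_s$ by Lemma~\ref{lem:scale}. In particular, $\mathcal B^{-1}$ preserves smoothness.

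\emph{Existence.} For smooth $\xi$, integrate \eqref{eq:green} over $\Omega$. This gives \eqref{eq:weak} for $\su=\su[\xi]$ and $\mathbf f=\mathcal S\xi$, with the first component of $\mathcal B\xi$ in place of $g\bn$. The integrand is supported in a compact subset of $\Omega$, so the identity extends by continuity to all $\xi\in X_s$. Taking $\xi=\mathcal B^{-1}(g\bn,0)$ yields a solution with
\[
 \bn\cdot\mathbf f=\bn\cdot\mathcal S\mathcal B^{-1}(g\bn,0).
\]
The operator on the right is regular of order $-1$ and holomorphic in $k_p$.

\emph{Uniqueness.} Let $(q,\bv,\mathbf f)$ be a solution with $g=0$. Given $\mathbf h\in C_0^\infty(\Omega;\C^3)$ and $\bm\psi\in C^\infty(\partial D;\C^3)$, the pair
\[
 \su':=\mathcal P[\mathbf h]+\su\bigl[\mathcal B^{-1}\bigl(\bm\psi-\mathbf t(\mathcal P[\mathbf h]),0\bigr)\bigr]
\]
is outgoing and smooth on $\overline\Omega$, with $\mathscr L\su'=\mathbf h$, $\mathscr D\su'=0$ and $\mathbf t(\su')=\bm\psi$. Extend it smoothly into $D$, multiply it by a cutoff equal to $1$ near a large closed ball $\overline{B_R}$, and insert the result into \eqref{eq:weak}. By \eqref{eq:green}, the integral over $|x|>R$ is the flux in Lemma~\ref{lem:flux}, which is zero. Hence
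\[
 \int_\Omega\bv\cdot\mathbf h\,dx=-\langle\mathbf f,\bm\psi\rangle_{\partial D}
\]
for all $\mathbf h$ and $\bm\psi$, so $\bv=0$ and $\mathbf f=0$. Then $\nabla q=0$ in the connected set $\Omega$, and an outgoing constant is zero.
\end{proof}

\subsection{Factorization and asymptotic analysis}
The hypothesis of the main theorem is the following \cite[Definition~3.9]{AFJL}.

\begin{definition}
The pair $(\gamma,k_s)\in\C^*\times\C^*$ is \emph{admissible} if both $\mathcal B_{0,k_s}:X_0\to X_0$ and $I-k_s^2\gamma\mathcal N_{0,k_s}\mathcal H:L^2\to H^{-1}$ are invertible.
\end{definition}

From now on, $\tau>0$ and an admissible pair are fixed. Write $A(k_p):=I-k_s^2\gamma\NtD\mathcal H$. The boundary operator and the capacitance matrix of \cite{AFJL} are
\begin{align}
 F(k,\delta;k_p,k_s)&:=A(k_p)\bigl(-\tfrac12I+K^{k\tau,*}\bigr)+\delta k_s^2\NtD S^{k\tau}:L^2\to H^{-1},\label{eq:F}\\
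 \mathfrak C_{ij}&:=\frac{k_s^2}{\tau^2|D_j|}\int_{\partial D_j}A(0)^{-1}\mathcal N_{0,k_s}[\mathbf 1_{\partial D_i}]\,dS,\qquad1\le i,j\le N.\label{eq:C}
\end{align}
A \emph{characteristic value} is a point $k_0$ at which $F$ is not invertible. Its \emph{algebraic multiplicity} is $n_1+\dots+n_d$, where $\operatorname{diag}((k-k_0)^{n_1},\dots,(k-k_0)^{n_d},I)$ is the local normal form of $F$ under left and right multiplication by holomorphic isomorphisms \cite{GS}. For a square matrix function, this is the order of vanishing of the determinant.

The holomorphic families $A(k_p)$ and $S^{k\tau}$ are regular of orders $1$ and $-1$. They are invertible at the origin, by admissibility and (F2). Choose $\varepsilon,r>0$ so small that they remain invertible for $|k_p|<\varepsilon$ and $|k|<r$, and that $\tau^2r^2$ is below the first Dirichlet eigenvalue of $D$. By Lemma~\ref{lem:scale}, invertibility holds on the whole Sobolev scale. The map $\varphi\mapsto S^{k\tau}[\varphi]$ is then a bijection from $H^{-1/2}$ onto the solutions $p\in H^1(D)$ of $(\Delta+k^2\tau^2)p=0$. Moreover,
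\begin{equation}\label{eq:robin}
 F=A(k_p)\bigl(\Lambda(k)+\delta Q(k_p)\bigr)S^{k\tau},
\end{equation}
where
\[
 \Lambda(k):=\bigl(-\tfrac12I+K^{k\tau,*}\bigr)(S^{k\tau})^{-1},\qquad Q(k_p):=k_s^2A(k_p)^{-1}\NtD.
\]
Here $\Lambda(k)$ is the Dirichlet-to-Neumann map of $\Delta+k^2\tau^2$ in $D$, and $Q(k_p)$ has order $-2$. Both are holomorphic with values in $\mathcal L(H^1,L^2)$.

\begin{lemma}\label{lem:resonance}
Let $|k_p|<\varepsilon$ and $0<|k|<r$. Then $k$ is a resonance if and only if $F$ has a nontrivial kernel in $L^2$.
\end{lemma}

\begin{proof}
Write $p=S^{k\tau}[\varphi]$ with $\varphi\in H^{-1/2}$, and define $g$ as in \eqref{eq:model}. By Proposition~\ref{prop:exterior}, there is exactly one exterior solution with traction $g\bn$, and it vanishes if $\varphi=0$. The remaining condition in \eqref{eq:model} is $\partial_\bn p|_-=k^2\NtD[g]$, that is, $F\varphi=0$. Any such $\varphi$ belongs to $L^2$. Indeed, \eqref{eq:robin} gives $\partial_\bn p|_-=-\delta Q(k_p)[p|_-]\in H^{5/2}$, so $p\in H^2(D)$ by (F2), and $\varphi=(S^{k\tau})^{-1}[p|_-]\in H^{1/2}$.
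\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:factor}
After decreasing $\varepsilon$ and $r$, there are $\delta_0>0$ and a holomorphic $N\times N$ matrix $M(\delta,k_p)$, with $M(0,0)=\mathfrak C^\top$, such that
\begin{equation}\label{eq:factor}
 F(k,\delta;k_p,k_s)=E_1\operatorname{diag}\bigl(k^2I_N-\delta M(\delta,k_p),\,I\bigr)E_2
\end{equation}
for $|k|<r$, $|\delta|<\delta_0$ and $|k_p|<\varepsilon$. The factors $E_1:\C^N\times H^1_\diamond\to H^{-1}$ and $E_2:L^2\to\C^N\times H^1_\diamond$ are isomorphisms, holomorphic in $(k,\delta,k_p)$.
\end{proposition}

\begin{proof}
\emph{The interior operator.} The Dirichlet problem defining $\Lambda(k)$ involves only $k^2$. Hence $\Lambda(k)=\sum_{n\ge0}k^{2n}\Lambda_n$, with convergence in $\mathcal L(H^1,L^2)$. Define $U_0:\C^N\to H^1$ by $U_0a=\sum_ja_j\mathbf 1_{\partial D_j}$, so that $\Lambda_0U_0=0$. The solution $p_k=S^{k\tau}[(S^{k\tau})^{-1}U_0a]$ with boundary value $U_0a$ tends to the constant $a_i$ in $L^2(D_i)$ as $k\to0$. The divergence theorem gives $\int_{\partial D_i}\Lambda(k)U_0a\,dS=-k^2\tau^2\int_{D_i}p_k\,dx$, and therefore
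\begin{equation}\label{eq:volume}
 \int_{\partial D_i}\Lambda_1U_0a\,dS=-\tau^2|D_i|a_i.
\end{equation}
By (F2), $\Lambda_0:H^1_\diamond\to L^2_\diamond$ is an isomorphism. It follows that
\[
 E_0:\C^N\times H^1_\diamond\to L^2,\qquad E_0(a,f):=\Lambda_1U_0a+\Lambda_0f,
\]
is an isomorphism: the integrals of the image over the $\partial D_i$ determine $a$, and then $\Lambda_0$ determines $f$.

\emph{A matrix in place of $k^2$.} We look for a small matrix $Z\in\C^{N\times N}$ and a small linear map $Y:\C^N\to H^1_\diamond$ such that $U=U_0+Y$ satisfies
\begin{equation}\label{eq:pair}
 \sum_{n\ge0}\Lambda_nUZ^n+\delta Q(k_p)U=0.
\end{equation}
The left side is holomorphic in $(Z,Y,\delta,k_p)$ near the origin, with values in $\mathcal L(\C^N,L^2)$. It vanishes when $Z$, $Y$ and $\delta$ are zero. Its derivative in $(Z,Y)$ at the origin is $(Z,Y)\mapsto\Lambda_1U_0Z+\Lambda_0Y$, which is $E_0$ applied to each column. The implicit function theorem gives a locally unique solution $(Z,Y)$, holomorphic in $(\delta,k_p)$.

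By uniqueness, this solution vanishes at $\delta=0$. Thus $Z=\delta M$ and $Y=\delta Y_1$, with $M$ and $Y_1$ holomorphic. Dividing \eqref{eq:pair} by $\delta$ and letting $(\delta,k_p)\to0$, we obtain
\[
 \Lambda_0Y_1(0,0)+\Lambda_1U_0M(0,0)+Q(0)U_0=0.
\]
Integrate the $j$th column over $\partial D_i$. By \eqref{eq:volume} and \eqref{eq:C}, the result is $M_{ij}(0,0)=\mathfrak C_{ji}$.

\emph{Division.} Subtracting \eqref{eq:pair} from $(\Lambda(k)+\delta Q)U$ gives
\begin{equation}\label{eq:division}
 (\Lambda(k)+\delta Q)U=\sum_{n\ge1}\Lambda_nU(k^{2n}I_N-Z^n)=V\,(k^2I_N-Z),
 \qquad V:=\sum_{l,n\ge0}k^{2l}\Lambda_{l+n+1}UZ^n.
\end{equation}
The last series converges for small $k$ and $Z$, because $\|\Lambda_n\|$ grows at most geometrically. On $\C^N\times H^1_\diamond$, define
\[
 P(a,f):=Ua+f,\qquad E(a,f):=Va+(\Lambda(k)+\delta Q)f.
\]
Then \eqref{eq:division} says that
\[
 (\Lambda(k)+\delta Q)P=E\operatorname{diag}(k^2I_N-\delta M,\,I).
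\]
At $(k,\delta,k_p)=0$, the map $P$ is the isomorphism $(a,f)\mapsto U_0a+f$ onto $H^1$, and $E=E_0$. Both remain invertible nearby. By \eqref{eq:robin}, we may take $E_1=A(k_p)E$ and $E_2=P^{-1}S^{k\tau}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\tau>0$ and let $(\gamma,k_s)$ be admissible. For an eigenvalue $\mu$ of $\mathfrak C$, write $m_\mu$ for the algebraic multiplicity and $p_\mu$ for the maximal size of a Jordan block. There are $\varepsilon,\delta_0,r,C>0$ such that the following holds for all complex $\delta$ and $k_p$ with $|\delta|<\delta_0$ and $|k_p|<\varepsilon$.

In the disc $|k|<r$, the family $k\mapsto F(k,\delta;k_p,k_s)$ is holomorphic and Fredholm of index zero. It has exactly $2N$ characteristic values there, counted with algebraic multiplicity, and the nonzero ones are precisely the resonances of \eqref{eq:model} in this disc. The characteristic values can be listed as
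\[
 k^\pm_{\mu,\ell},\qquad\mu\in\sigma(\mathfrak C),\quad\ell=1,\dots,m_\mu,
\]
with $k^-_{\mu,\ell}=-k^+_{\mu,\ell}$, in such a way that:
\begin{itemize}
\item[(a)] If $\mu\ne0$, then $k^\pm_{\mu,\ell}\ne0$ for $\delta\ne0$, and
\begin{equation}\label{eq:a}
 \bigl|k^\pm_{\mu,\ell}\mp\sqrt\delta\sqrt\mu\bigr|\le C|\delta|^{1/2}\bigl(|\delta|+|k_p|\bigr)^{1/p_\mu}.
\end{equation}
\item[(b)] If $0\in\sigma(\mathfrak C)$, then
\begin{equation}\label{eq:b}
 \bigl|k^\pm_{0,\ell}\bigr|\le C|\delta|^{1/2}\bigl(|\delta|+|k_p|\bigr)^{1/(2p_0)}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Put $\eta=|\delta|+|k_p|$. Decrease $\varepsilon$ and $\delta_0$ so that $\|M-\mathfrak C^\top\|\le C\eta$ and $\|\delta M\|<r^2$. By \eqref{eq:factor}, $F$ is Fredholm of index zero, and its characteristic values are, with multiplicity, the roots of the polynomial $\det(k^2I_N-\delta M)$. These are the $2N$ numbers $\pm\sqrt\delta\sqrt\nu$, where $\nu$ runs through the eigenvalues of $M$, and all lie in $|k|<r$. Lemma~\ref{lem:resonance} identifies the nonzero ones with the resonances.

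Choose disjoint closed discs $\mathbb D_\mu$ centered at the eigenvalues of $\mathfrak C$, with $0\notin\mathbb D_\mu$ if $\mu\ne0$. By continuity of the roots of a polynomial, exactly $m_\mu$ eigenvalues of $M$ lie in $\mathbb D_\mu$ once $\varepsilon$ and $\delta_0$ are small. This gives the labelling. Let $\nu\in\mathbb D_\mu\setminus\{\mu\}$ be one of them, with eigenvector $a$. Then $a=(\nu I_N-\mathfrak C^\top)^{-1}(M-\mathfrak C^\top)a$, and the Jordan form of $\mathfrak C^\top$ yields
\[
 1\le\|(\nu I_N-\mathfrak C^\top)^{-1}\|\,\|M-\mathfrak C^\top\|\le C|\nu-\mu|^{-p_\mu}\eta.
\]
Hence $|\nu-\mu|\le C\eta^{1/p_\mu}$, which is also true if $\nu=\mu$. For $\mu=0$, this is \eqref{eq:b}. For $\mu\ne0$, it gives \eqref{eq:a}, since the square root has a nonvanishing Lipschitz branch on $\mathbb D_\mu$.
\end{proof}

\begin{remark}
In \cite[Theorem~3.12]{AFJL}, the bounds corresponding to \eqref{eq:a} and \eqref{eq:b} are, for small $\delta>0$,
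\[
 C\sqrt\delta\,\bigl(\sqrt\delta+|k_p|\bigr)^{1/p_\mu}\qquad\text{and}\qquad C\sqrt\delta\,\bigl(\sqrt\delta+|k_p|\bigr)^{1/(2m_0)}.
\]
The first is obtained there with the same Jordan-form resolvent estimate as above. Since $\delta+|k_p|\le\sqrt\delta+|k_p|\le1$ and $p_0\le m_0$, Theorem~\ref{thm:main} contains that theorem. It also contains the count and the bound $|k|\le C|\delta|^{1/2}$ of \cite[Proposition~3.11]{AFJL}. The gain in (a) concerns $|k_p|\ll\sqrt\delta$. When $k_p$ has its physical size $\sqrt\delta$, the two bounds in (a) are of the same order.
\end{remark}

\section{Example: the remainder for a spherical bubble}\label{sec:sphere}

Let $D=B_1$ and let $(\gamma,k_s)$ be admissible. The pair $\su=(q,\beta\nabla q)$ with $q=G^{k_p}$ is outgoing, and on $\partial B_1$ it satisfies
\[
 \bn\cdot\bv=-\beta(1-\ii k_p)q,\qquad\mathbf t(\su)=-\beta\bigl(k_s^2-4(1-\ii k_p)\bigr)q\,\bn.
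\]
The traction is nonzero by the uniqueness in Proposition~\ref{prop:exterior}. Since $\mathcal H[1]=-2$, we find
\[
 \NtD[1]=\frac{1-\ii k_p}{k_s^2-4(1-\ii k_p)},\qquad
 Q(k_p)[1]=b(k_p):=\Bigl(\frac1{1-\ii k_p}+2\gamma-\frac4{k_s^2}\Bigr)^{-1}.
\]
Thus $\mathfrak C=3b_0/\tau^2$ with $b_0:=b(0)\ne0$, in agreement with \cite[Section~4]{AFJL}. The radial solution $\sin(k\tau|x|)/|x|$ gives $\Lambda(k)[1]=k\tau\cot(k\tau)-1$. By \eqref{eq:robin}, the two characteristic values are the small roots of
\[
 \delta\,b(k_p)=1-k\tau\cot(k\tau)=\frac{(k\tau)^2}3+\frac{(k\tau)^4}{45}+\cdots,
\]
namely
\[
 k^\pm=\pm\sqrt\delta\sqrt{\mathfrak C}\,\Bigl(1-\frac{b_0}{10}\,\delta-\frac{\ii b_0}2\,k_p+\mathcal O\bigl(|\delta|^2+|k_p|^2\bigr)\Bigr).
\]
Both linear terms are nonzero. For $p_\mu=1$, the bound \eqref{eq:a} is therefore optimal in $\delta$ and in $k_p$.

\appendix

\section{Some properties of boundary operators}\label{app}

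We quote the following classical facts about scalar potentials and pseudodifferential operators.
\begin{itemize}
\item[(F1)] If $h$ is a compactly supported distribution and $z\in\C$, then $u=G^z*h$ solves $(\Delta+z^2)u=h$ and is outgoing at $z$. The latter property is the addition theorem for $G^z$ \cite[Chapter~2]{CK}, which extends to complex $z$ by analytic continuation.
\item[(F2)] The potential $S^z:H^{-1/2}\to H^1(D)$ is bounded, and $S^0:H^{-1/2}\to H^{1/2}$ is invertible. The Dirichlet-to-Neumann map of the Laplacian in $D$ is an isomorphism from $H^1_\diamond$ onto $L^2_\diamond$. If $p\in H^1(D)$, $\Delta p\in L^2(D)$ and $\partial_\bn p\in H^{1/2}$, then $p\in H^2(D)$. See \cite[Chapters~4, 6 and~8]{McLean} and \cite[Chapter~7, \S11]{Taylor}.
\item[(F3)] A pseudodifferential operator $T$ of order $m$ on $\partial D$ is bounded from $H^s$ to $H^{s-m}$, and $J^tT-TJ^t$ has order $m+t-1$ \cite[\S18.1]{Hormander}. By Rellich's theorem, $T$ is therefore regular of order $m$.
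\item[(F4)] Let $T$ be a convolution operator on $\R^3$ whose symbol is, away from the origin, a smooth rational function homogeneous of degree $d$. For smooth $\varphi$, the function $T(\varphi\,dS)$ is smooth up to $\partial D$ from either side, and $\varphi\mapsto T(\varphi\,dS)|_\pm$ is a pseudodifferential operator of order $d+1$. This is the transmission property of rational symbols; see \cite{BdM} and \cite[\S18.2]{Hormander}.
\end{itemize}

\begin{lemma}\label{lem:scale}
Let $T$ be regular of order $m$. If $T:H^s\to H^{s-m}$ is invertible for one $s$, then it is invertible for every $s$, and $T^{-1}$ is regular of order $-m$. The same holds on the spaces $X_s$.
\end{lemma}

\begin{proof}
For the given $s$, the operator $T_t:=J^tTJ^{-t}:H^s\to H^{s-m}$ is a compact perturbation of an isomorphism. Hence $T:H^{s+t}\to H^{s+t-m}$ is Fredholm of index zero. It is injective if $t\ge0$ and has dense range if $t\le0$, so it is invertible. Finally, $T_t^{-1}-T^{-1}=T_t^{-1}(T-T_t)T^{-1}$ is compact at every level of the scale.
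\end{proof}

\begin{lemma}\label{lem:layer}
For smooth $\varphi$, the potential $S^z[\varphi]$ is smooth up to $\partial D$ from either side. For every multi-index $\alpha$, the maps
\[
 \varphi\mapsto\partial^\alpha S^z[\varphi]\big|_\pm\qquad\text{and}\qquad\varphi\mapsto\partial^\alpha(S^z-S^0)[\varphi]\big|_\pm
\]
extend to regular operators of orders $|\alpha|-1$ and $|\alpha|-3$, respectively, holomorphic in $z\in\C$.
\end{lemma}

\begin{proof}
Expand the exponential:
\[
 S^z[\varphi]=-\frac1{4\pi}\sum_{j\ge0}\frac{(\ii z)^j}{j!}R_j[\varphi],\qquad R_j[\varphi](x):=\int_{\partial D}|x-y|^{j-1}\varphi(y)\,dS(y).
\]
For odd $j$, the kernel is a polynomial, so $R_j$ is smoothing. For even $j$, the Fourier transform of $|x|^{j-1}$ is a multiple of $|\zeta|^{-j-2}$ for $\zeta\ne0$. By (F4) and (F3), $R_j[\varphi]$ is then smooth up to $\partial D$, and $\partial^\alpha R_j|_\pm$ is regular of order $|\alpha|-1-j$. Every term of the series thus has order $|\alpha|-1$, and every term with $j\ge1$ has order $|\alpha|-3$.

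For each $n$, the kernels with $j\ge n+2$ are of class $C^n$, and their $C^n$ norms on a bounded set grow at most geometrically in $j$. When $n$ is large, this norm controls the norm of $\partial^\alpha R_j|_\pm$ between any two prescribed Sobolev spaces. The series therefore converges, locally uniformly in $z$, in $C^n$ up to the boundary and in all the operator norms concerned. Holomorphy and compactness are preserved by such limits.
\end{proof}

\end{document}
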